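\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\lk}{{\rm lk}}
\numberwithin{equation}{section}

\title{Small Ample Simplicial Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N(r)$ be the least number of vertices of an $r$-ample simplicial complex. Even-Zohar, Farber and Mead showed that $M'(r)+r\le N(r)\le r2^r2^{2^r}$ for $r\ge5$, where $M'(r)$ is the reduced Dedekind number. We improve both bounds. The Dedekind bound is not sharp even up to a constant factor: $N(r)\ge(\frac18-o(1))\,r\,M'(r)$ for odd $r$. On the other hand, we construct $r$-ample complexes on $2^{r/2+o(r)}M'(r)=M'(r)(\log M'(r))^{1/2+o(1)}$ vertices. Finally, for fixed $k\ge2$ we show that the number of simplices which can always be removed from an $r$-ample complex, leaving it $(r-k)$-ample, is of order exactly $2^r/\sqrt r$.
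\end{abstract}

\maketitle

\section{Introduction}

A network whose members interact in groups, and not only in pairs, is naturally described by a simplicial complex. Even-Zohar, Farber and Mead \cite{EFM} proposed \emph{$r$-ample} complexes as models of such networks that withstand damage. In an $r$-ample complex any $r$ vertices can be extended by one more vertex in every conceivable way. These complexes are finite counterparts of the countable Rado complex \cite{FMS}, and they inherit part of its robustness and of its topological simplicity. For instance, Barmak proved that they are $(\lfloor r/2\rfloor-1)$-connected; see \cite{Bar} and his appendix to \cite{Far}.

The price of ampleness is size. Let $N(r)$ denote the least number of vertices of an $r$-ample complex, and let $M'(r)$ be the number of subcomplexes of a simplex with $r$ vertices. It was proved in \cite{EFM} that for $r\ge 5$
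\begin{equation}\label{old}
M'(r)+r\;\le\;N(r)\;\le\;r2^r2^{2^r},
\end{equation}
and an explicit example on $2^{(2+o(1))r2^r}$ vertices was given. The same bounds appear in the survey \cite{Far}. Since $\log M'(r)$ is of order $2^r/\sqrt r$, they are far apart.

The lower bound in (\ref{old}) just counts the extensions of a single simplex, and the cleanest possible answer would be that this count is essentially the truth, $N(r)=O(M'(r))$. We disprove this, and we also show that the excess is much smaller than $\log M'(r)$. Our main results, Theorems \ref{lower} and \ref{upper}, say that
\begin{equation}\label{new}
\Big(\frac18-o(1)\Big)\,r\;\le\;\frac{N(r)}{M'(r)}\;\le\;2^{r/2+o(r)}=(\log M'(r))^{1/2+o(1)},
\end{equation}
where the first inequality is for odd $r$ and the second is for all $r$.

For graphs and other structures, ampleness is known as \emph{existential closure}; see \cite{Bon}. The work closest to our construction is that of Dreier and Tucker-Foltz \cite{DT} on relational structures. They use a tournament to select the element which decides each relation, and perfect hash functions to keep its instructions short. We borrow both ideas. Their scheme requires the new vertex to beat $r$ given vertices, and for complexes this alone would cost a factor $2^r>\log M'(r)$. A union bound over all extensions, as in \cite{EFM}, also loses a factor of order at least $\log M'(r)$. What is new in our construction is a way of getting below this logarithmic barrier.

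The paper is organised as follows. In \S\ref{s2} we fix notation and prove two counting lemmas.

In \S\ref{s3} we prove the lower bound in (\ref{new}). It rests on Korshunov's discovery that on an odd number of vertices there are two different kinds of typical complexes.

In \S\ref{s4} we prove the upper bound. The construction can be carried out deterministically, so it also improves the explicit bound of \cite{EFM}.

In \S\ref{s5} we turn to resilience. Theorem 3.1 of \cite{EFM} allows the removal of a number of simplices depending only on the permitted loss $k$ of ampleness. We show that for $k\ge2$ this number can be taken exponential in $r$, and we find its order for fixed $k$.

We do not close the gap in (\ref{new}). In particular we do not know whether $N(r)/M'(r)$ is bounded by a polynomial in $r$, or whether it is unbounded for even $r$.

\section{Definitions and first estimates}\label{s2}

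We identify a simplex with its set of vertices, and we let the empty set belong to every complex. A $j$-set is a set with $j$ elements. For $U\subseteq V(X)$ we write $X_U$ for the induced subcomplex, and $\lk_X(v)$ is the link of a vertex $v$. We abbreviate $\sigma\cup\{v\}$ to $\sigma v$. The full simplex on $[r]=\{1,\dots,r\}$ is denoted $\Delta_r$.

\begin{definition}[\cite{EFM}]
Let $U\subseteq V(X)$ and let $A\subseteq X_U$ be a subcomplex. A \emph{witness} for $(U,A)$ is a vertex $v\notin U$ with $\lk_X(v)\cap X_U=A$. A complex with at least one vertex is \emph{$r$-ample} if every such pair with $|U|\le r$ has a witness.
\end{definition}

If $X$ has at least $r$ vertices, it suffices to check the pairs with $|U|=r$, because one can enlarge $U$ and keep $A$.

Throughout the paper $D=\binom r{\lfloor r/2\rfloor}$. The number $M'(r)$ of subcomplexes of $\Delta_r$ includes the one without vertices, so $M'(0)=1$. By \cite{KM},
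\begin{equation}\label{dede}
D\;\le\;\log_2M'(r)\;\le\;(1+o(1))D .
\end{equation}

The first lemma is a local form of the lower bound in (\ref{old}).

\begin{lemma}\label{count}
Let $X$ be $r$-ample, let $Q\subseteq V(X)$ have at most $r$ elements, and let $\mathcal B$ be a family of subcomplexes of $X_Q$. Identify $Q$ with a subset of $[r]$. Then the number of vertices $v\notin Q$ with $\lk_X(v)\cap X_Q\in\mathcal B$ is at least the number of complexes $A\subseteq\Delta_r$ with $A_Q\in\mathcal B$.
\end{lemma}

\begin{proof}
Add cone vertices to $Q$ one at a time, until we have an $r$-set $U$ such that $X_U$ is the join of $X_Q$ and a simplex. Every complex $A$ on $U$ with $A_Q\in\mathcal B$ is then a subcomplex of $X_U$. Different complexes $A$ have different witnesses.
\end{proof}

The second lemma says that nearly all complexes contain a full skeleton of almost half the dimension. Put
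$$\kappa=\lfloor r/2-r^{3/4}\rfloor,$$
and let $\mathcal E$ be the family of subcomplexes of $\Delta_r$ which miss at least one $\kappa$-set.

\begin{lemma}\label{exceptional}
For large $r$ one has $|\mathcal E|\le2^{-r^2}M'(r)$.
\end{lemma}

\begin{proof}
Let $A$ be a uniformly random subcomplex of $\Delta_r$, and let $p$ be the probability that it misses a given $\kappa$-set. The subcomplexes form a finite distributive lattice, so by the FKG inequality \cite{FKG} decreasing events are positively correlated. At most $2^{r\binom r\kappa}$ subcomplexes contain no $\kappa$-set at all. Hence, by (\ref{dede}),
$$p^{\binom r\kappa}\le2^{r\binom r\kappa-D}.$$
Since $\binom r\kappa\le2^re^{-2\sqrt r}$ and $D\ge2^r/(r+1)$, we get $\log_2p\le r-e^{2\sqrt r}/(r+1)$. A union bound over the $\kappa$-sets completes the proof.
\end{proof}

\section{The Dedekind bound is not sharp}\label{s3}

\begin{theorem}\label{lower}
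As $r\to\infty$ through odd integers, every $r$-ample complex has at least $(\frac18-o(1))\,r\,M'(r)$ vertices.
\end{theorem}

In this section $r=2k+1$ and $M=M'(r)$. For $g\in\{k,k+1\}$, say that an antichain of subsets of $[r]$ has \emph{type $g$} if all its members have size $g-1$, $g$ or $g+1$, and at most $2^{2r/3}$ of them have size different from $g$. We need the following weak form of Korshunov's description of typical antichains \cite{Kor81}; see the survey \cite{Kor03}, and \cite{JMP} for a modern treatment.

\begin{theorem}[Korshunov]\label{kor}
For each $g\in\{k,k+1\}$, the number of antichains of type $g$ is $(\frac12+o(1))M$.
\end{theorem}

Let $Q$ be a $(k+2)$-set. We call a complex on $Q$ \emph{half-full} if it contains all $(k-1)$-subsets of $Q$, contains no $(k+1)$-subset, and for every $y\in Q$ misses at least $k/2-k^{2/3}$ of the $k$-subsets of $Q-y$.

\begin{lemma}\label{local}
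Let $e\subset Q\subset[r]$ with $|e|=k+1$ and $|Q|=k+2$.
\begin{enumerate}
\item[(a)] At least $(\frac14-o(1))M$ complexes $A\subseteq\Delta_r$ have $A_e=\partial e$.
\item[(b)] At least $(\frac12-o(1))M$ complexes $A\subseteq\Delta_r$ have $A_Q$ half-full.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an antichain of type $g$ uniformly at random, and let $A$ be the complex it generates. Distinct antichains of type $g$ give distinct complexes. By symmetry, a given set of size $g\pm1$ lies in the antichain with probability at most $2^{2r/3}/\binom r{g\pm1}$. So with probability $1-o(1)$ no member of size $g\pm1$ is within Hamming distance $5$ of $Q$.

Condition on the members of size $g\pm1$, and assume that they have this property. Then $A$ contains no $(g+1)$-subset of $Q$. The $g$-sets within distance $4$ of $Q$ are incomparable with these members, so they belong to $A$ independently, each with probability $\frac12$. Every $(g-1)$-subset of $Q$ lies in at least $k+1$ such $g$-sets. Hence with probability $1-o(1)$ all $(g-1)$-subsets of $Q$ belong to $A$.

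For $g=k+1$ it follows that $A_e=\partial e$ with probability $\frac12-o(1)$. For $g=k$, Hoeffding's inequality and a union bound over $y\in Q$ show that $A_Q$ is half-full with probability $1-o(1)$. Now apply Theorem \ref{kor}.
\end{proof}

The idea of the proof is to start with a hollow simplex and to add a vertex of each of the two kinds. The two added vertices can be recognised in the resulting set, and yet this set contains about $k^2/4$ hollow simplices. We compare these two facts by double counting.

\begin{proof}[Proof of Theorem \ref{lower}]
Let $X$ be $r$-ample, with $n<\infty$ vertices. Let $E$ be the family of $(k+1)$-sets $e$ with $X_e=\partial e$. It is nonempty, since ampleness allows us to build $\partial e$ one vertex at a time. Let $\mathcal Q$ be the family of $(k+2)$-sets having exactly one $(k+1)$-subset that is not a simplex.

By Lemmas \ref{count} and \ref{local}(a), for each $e\in E$ the pair $(e,\partial e)$ has at least $(\frac14-o(1))M$ witnesses $v$. The set $ev$ lies in $\mathcal Q$ and determines $e$ and $v$. Therefore
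\begin{equation}\label{c1}
|\mathcal Q|\ge(\tfrac14-o(1))\,M\,|E|.
\end{equation}

Let $Q\in\mathcal Q$. Each $k$-subset of $Q$ lies in two $(k+1)$-subsets, at least one of which is a simplex. So every half-full complex on $Q$ is a subcomplex of $X_Q$. By Lemmas \ref{count} and \ref{local}(b), there are at least $(\frac12-o(1))M$ vertices $x\notin Q$ for which $\lk_X(x)\cap X_Q$ is half-full. Let $\mathcal S$ be the family of all sets $S=Qx$ obtained in this way.

The set $S-x$ has exactly one $(k+1)$-subset which is not a simplex. For every other $y\in S$, the set $S-y$ has at least $k/2-k^{2/3}>1$ such subsets. Thus $S$ determines $x$ and $Q$, and
\begin{equation}\label{c2}
|\mathcal S|\ge(\tfrac12-o(1))\,M\,|\mathcal Q|.
\end{equation}

All $k$-subsets of $S$ are simplices, so each $k$-set $\sigma\subset Q$ missing from $\lk_X(x)$ gives a member $\sigma x$ of $E$. Each $\sigma$ lies in $Q-y$ for two values of $y$. Hence $S$ contains at least $\frac12(k+2)(k/2-k^{2/3})$ members of $E$. On the other hand, a member of $E$ lies in at most $n^2/2$ sets of size $k+3$. So
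\begin{equation}\label{c3}
\tfrac12n^2\,|E|\ge(\tfrac14-o(1))\,k^2\,|\mathcal S|.
\end{equation}
Combining (\ref{c1}), (\ref{c2}) and (\ref{c3}) gives $n^2\ge(\frac1{16}-o(1))k^2M^2$, as required.
\end{proof}

\section{Construction of small ample complexes}\label{s4}

\begin{theorem}\label{upper}
There is an absolute constant $C$ such that for every sufficiently large $r$ and every
$$n\;\ge\;2^{\,r/2+Cr^{3/4}\log r}\,M'(r)$$
there exists an $r$-ample complex with exactly $n$ vertices.
\end{theorem}

We first explain the idea. Each vertex has one of $r+1$ \emph{roles}, and the vertices of a simplex have distinct roles. If $U$ has $r$ distinct roles, a witness takes the remaining one and stores the required complex $A$ as a complex on the roles. The difficulty is that the other vertices of $\sigma v$ store complexes too, and we need a rule which makes $v$ the one to be obeyed.

For this purpose each new vertex carries a few checksums of the vertices that precede it. One vertex says very little, but sufficiently many later vertices together identify an earlier one, which is then disqualified. Any half of $U$, roughly speaking, disqualifies the whole older half of $U$. By Lemma \ref{exceptional}, smaller sets $\sigma$ matter only for a tiny family of complexes $A$, for which we can afford expensive \emph{special} witnesses. So $v$ has to beat only the younger half of $U$ in a tournament, and this costs $2^{r/2+o(r)}$.

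\medskip

We now give the details. Let $r$ be large and put
$$m=\lceil r^{1/2}\rceil,\qquad b=\lceil r^{1/4}\rceil,\qquad \ell=\lceil r/2+r^{3/4}\ln r\rceil .$$
The \emph{roles} are $0,1,\dots,r$. Divide them into $s\le m+1$ \emph{blocks}, each of size at most $m$. A union of blocks is \emph{small} if it contains at most $2r/5$ roles.

A \emph{tag} is an element of $[r^4]$, a \emph{symbol} is an element of $[r^{10}]$, and a \emph{word} is a sequence of at most $m$ tags. A \emph{record} is an $m$-tuple of words $(w_1,\dots,w_m)$ for which there are words $d_1,\dots,d_m$ such that each $d_{a+1}$ is a subsequence of $d_a$ and each $w_a$ is an initial segment of $d_a$.

Let $\varphi$ assign a symbol $\varphi(i,w)$ to each role $i$ and word $w$. A set $S$ of symbols \emph{reveals} a tag $\theta$ if there are distinct roles $i_1,\dots,i_m$ and a record $(w_1,\dots,w_m)$ such that, for every $a$, the word $w_a$ contains $\theta$ and $\varphi(i_a,w_a)\in S$.

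\begin{lemma}\label{code}
One can choose $\varphi$ so that every set of at most $r^2$ symbols reveals at most $r^3$ tags.
\end{lemma}

The proof is in Appendix \ref{app}. We fix such a function $\varphi$.

By a theorem of Erd\H os \cite{Erd}, for each $j$ there is a tournament on $O(j^22^j)$ vertices in which every set of at most $j$ vertices is beaten by a common vertex. Fix such tournaments $T_1$ for $j=m$ and $T_2$ for $j=\ell$.

\begin{definition}
A \emph{label} consists of a role, a tag, a vertex of $T_1$, a vertex of $T_2$, and one further item. In an \emph{ordinary} label this is an array of symbols $c_{B,j}$, indexed by the blocks $B$ and the integers $1\le j\le m/b$. In a \emph{special} label it is a set of at most $r$ tags, called its \emph{list}.
\end{definition}

An ordinary label has $O(r^{3/4})$ symbols. So the numbers of ordinary and special labels satisfy
\begin{equation}\label{labels}
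L_{\rm o}\le2^{\,r/2+O(r^{3/4}\log r)},\qquad L_{\rm s}\le2^{O(r\log r)}.
\end{equation}

\begin{definition}\label{reach}
Let $H$ be a union of blocks. A sequence of labels is \emph{$H$-reachable} if it can be obtained from the empty sequence by finitely many moves of two kinds. One may delete any term. One may append at the end a label whose role $i$ lies in $H$ and is not the role of a current term, provided that:
\begin{enumerate}
\item[(i)] it beats in $T_1$ every current term whose role is in the block of $i$;
\item[(ii)] if it is special, its list contains the tags of all current terms;
\item[(iii)] if it is ordinary, then whenever at least $jb$ current terms have roles in a block $B$, its symbol $c_{B,j}$ equals $\varphi(i,w)$, where $w$ is the word formed by the tags of the first $jb$ of these terms.
\end{enumerate}
A set $\tau$ of labelled vertices is \emph{admissible} if its roles are distinct and, for every small $H$, the set $\tau[H]$ of its vertices with roles in $H$ can be ordered so that their labels form an $H$-reachable sequence.
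\end{definition}

Subsets of admissible sets are admissible. The orderings for different $H$ need not agree. However, by (i), they agree within each block, where the order is given by $T_1$.

A set $\tau$ of labelled vertices \emph{knows} a vertex $u$ if the tag of $u$ is on the list of a special vertex of $\tau$, or is revealed by the set of all symbols of the ordinary vertices of $\tau$. If $\tau$ knows $u$, so does every superset of $\tau$. The next lemma is the source of the exponent $r/2$.

\begin{lemma}\label{young}
Let $U$ be an admissible $r$-set. Call $u\in U$ \emph{young} if some set $\sigma_u\subseteq U$ with $|\sigma_u|\ge\kappa$ does not know $u$. Then $U$ has at most $\ell$ young vertices.
\end{lemma}

\begin{proof}
Let $J$ be the set of young vertices. Form $H$ by taking each block independently with probability $\frac13$, and put $\delta=2r^{3/4}\sqrt{\ln r}$. By Hoeffding's inequality, for a given set $R$ of roles, $|R\cap H|$ differs from $|R|/3$ by more than $\delta$ with probability at most $2\exp(-2\delta^2/(sm^2))\le2r^{-4}$. We may therefore fix a small $H$ such that
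$$|U[H]|\le\frac r3+\delta,\qquad|J[H]|\ge\frac{|J|}3-\delta,\qquad|\sigma_u[H]|\ge\frac\kappa3-\delta\quad(u\in J).$$
Order $U[H]$ as an $H$-reachable sequence, and fix moves which produce it. Each term of the final sequence was appended at a definite moment and has been present ever since.

All but at most $sb$ vertices $u\in J[H]$ are followed in this sequence by at least $b$ terms from their own block $B$. For such a vertex let $y(u)$ be the $b$-th of these terms. We claim that fewer than $m$ vertices of $\sigma_u[H]$ come after $y(u)$.

Suppose that $x_1,\dots,x_m$ are such vertices, in this order. If one of them is special, then $\sigma_u$ knows $u$ by (ii), which is false. So all are ordinary. Consider the moment when $x_a$ was appended, and let $d_a$ be the word formed by the tags of the terms from $B$ which then preceded $y(u)$. Terms are only appended at the end, so $d_{a+1}$ is a subsequence of $d_a$. If $u$ occupies position $p$ in $d_a$, then $d_a$ has length at least $p+b-1$. Hence $d_a$ has an initial segment $w_a$ which contains the tag of $u$ and whose length is a multiple of $b$. By (iii), one of the symbols of $x_a$ is $\varphi(i_a,w_a)$, where $i_a$ is the role of $x_a$. Since $(w_1,\dots,w_m)$ is a record, $\sigma_u$ knows $u$. This contradiction proves the claim.

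It follows that the position of $y(u)$ in the final sequence lies between $\kappa/3-\delta-m$ and $r/3+\delta$. The map $u\mapsto y(u)$ is injective, so
$$\frac{|J|}3-\delta-sb\;\le\;\frac{r-\kappa}3+2\delta+m+1.$$
Thus $|J|\le r/2+O(r^{3/4}\sqrt{\log r})$, which is at most $\ell$ for large $r$.
\end{proof}

Now let $n\ge2L_{\rm o}M'(r)$. By (\ref{labels}) it suffices to construct an $r$-ample complex on $[n]$. Fix a family $\mathcal H$ of at most $\lceil re^r\ln n\rceil$ maps $[n]\to[r]$ such that every $r$-set is mapped injectively by one of them. Independent random maps have this property with positive probability, since $r!/r^r\ge e^{-r}$.

To each $v\in[n]$ we assign data of one of two kinds:
\begin{itemize}
\item an ordinary label, and a complex $A_v$ on the $r$ roles other than its own;
\item a special label, a map $h_v\in\mathcal H$, and a complex $A_v\in\mathcal E$.
\end{itemize}
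There are $L_{\rm o}M'(r)\le n/2$ possibilities of the first kind. By Lemma \ref{exceptional} and (\ref{labels}) there are at most $2^{-r^2/2}M'(r)\ln n$ of the second. This is also at most $n/2$, because $n/\ln n\ge M'(r)/\ln M'(r)\ge2^{-r}M'(r)$. We make the assignment so that \emph{every possibility occurs}.

A special vertex $z\in\tau$ \emph{controls} $\tau$ if its list contains the tags of all other vertices of $\tau$. An ordinary vertex $v\in\tau$ \emph{owns} $\tau$ if $\tau$ does not know $v$, and $v$ beats in $T_2$ every other vertex of $\tau$ which $\tau$ does not know. A set has at most one owner.

\begin{definition}
A nonempty set $\tau\subseteq[n]$ is \emph{approved} if it is admissible and the following hold:
\begin{enumerate}
\item[(a)] $h_z(\tau-z)\in A_z$ for every $z$ which controls $\tau$;
\item[(b)] if no vertex controls $\tau$ and $|\tau|>\kappa$, then $\tau$ has an owner $v$, and the set of roles of $\tau-v$ belongs to $A_v$.
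\end{enumerate}
The complex $X$ consists of the sets all of whose nonempty subsets are approved.
\end{definition}

Every singleton is approved, so $V(X)=[n]$.

\begin{proof}[Proof of Theorem \ref{upper}]
Let $|U|=r$ and let $A\subseteq X_U$ be a subcomplex. It is enough to find $v\notin U$ such that
\begin{equation}\label{goal}
\text{for every }\sigma\in X_U:\qquad\sigma v\text{ is approved}\iff\sigma\in A.
\end{equation}
Since $A$ is closed under taking subsets, such a vertex is a witness for $(U,A)$.

Suppose first that $A$ misses some $\kappa$-subset of $U$. Choose $h\in\mathcal H$ injective on $U$; then $h(A)\in\mathcal E$. As there are $r+1$ roles, some block $B$ has more roles than there are vertices of $U$ with a role in $B$. Form a special label as follows. Its role is a role in $B$ not used in $U$. In $T_1$ it beats all vertices of $U$ with roles in $B$, and its vertex of $T_2$ is arbitrary. Its list is the set of tags of $U$. Its tag is none of the at most $r^2$ tags on the lists of the vertices of $U$. Let $v$ be a vertex with this label, with $h_v=h$ and $A_v=h(A)$.

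For $\sigma\in X_U$ the set $\sigma v$ is admissible, since $v$ can be appended to the ordering of $\sigma[H]$ whenever $H$ contains its role. Moreover $v$ is the only vertex which controls $\sigma v$. So $\sigma v$ is approved if and only if $h(\sigma)\in h(A)$, which gives (\ref{goal}).

Suppose now that $A$ contains all $\kappa$-subsets of $U$. Any two vertices of $U$ then lie in a simplex, so the roles in $U$ are distinct. For small $H$ we have $|U[H]|\le2r/5\le\kappa$, so $U[H]$ is a simplex and is admissible. Hence $U$ is admissible.

Form an ordinary label as follows. Its role is the one missing from $U$. In $T_1$ it beats the vertices of $U$ from the block of this role. Its symbols are those prescribed by Definition \ref{reach}(iii), when the vertices of $U$ from each block are taken in their $T_1$-order; symbols not prescribed are arbitrary. In $T_2$ it beats all young vertices of $U$, which is possible by Lemma \ref{young}. The tag is chosen last. The new symbols and those of $U$ number at most $r^2$, so they reveal at most $r^3$ tags. The lists in $U$ contain at most $r^2$ tags. We take a tag different from all of these. Let $v$ be a vertex with this label for which $A_v$ is the image of $A$ under the map sending each vertex to its role.

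The set $Uv$ is admissible, because $v$ can be appended to the ordering of $U[H]$ for every small $H$ containing its role. Let $\sigma\subseteq U$. By the choice of the tag, no vertex controls $\sigma v$, and $\sigma v$ does not know $v$. If $|\sigma|<\kappa$, then $\sigma v$ is approved and $\sigma\in A$. If $|\sigma|\ge\kappa$, then any vertex of $\sigma$ unknown to $\sigma v$ is unknown to $\sigma$, and is therefore young. So $v$ owns $\sigma v$, and $\sigma v$ is approved exactly when $\sigma\in A$. This proves (\ref{goal}).
\end{proof}

\begin{remark}
The construction is explicit in the sense used in \cite{EFM}: one can decide whether a set is a simplex in deterministic time polynomial in $n$. Indeed, $\log n\ge D\ln 2$, so the $2^{2^{o(r)}}$ candidates for $\varphi$ can be searched exhaustively. The tournaments can be found by the method of conditional expectations, and all reachable sequences can be listed, in time $2^{O(r^2\log r)}$. The subcomplexes of $\Delta_r$ can be listed in time polynomial in their number. For $\mathcal H$ one can take the family of size $2^{O(r)}\log n$ constructed in \cite{NSS}; the larger size is absorbed by the factor $2^{-r^2}$ of Lemma \ref{exceptional}.
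\end{remark}

\section{Optimal resilience of ample complexes}\label{s5}

To \emph{remove} a family $\mathcal F$ of simplices from $X$ means to delete every simplex containing a member of $\mathcal F$. By \cite[Theorem 3.1]{EFM}, an $r$-ample complex remains $(r-k)$-ample if $|\mathcal F|+\sum_{\sigma\in\mathcal F}\dim\sigma<M'(k)+k$. We show that the dimensions play no part, and that the true threshold grows with $r$. For fixed $k$ the two bounds below differ by a constant factor.

\begin{theorem}\label{resilience}
Let $2\le k<r$ and $D=\binom r{\lfloor r/2\rfloor}$.
\begin{enumerate}
\item[(a)] Removing fewer than $\max\{N(k),\,M'(k-2)\,D\}$ simplices from an $r$-ample complex leaves an $(r-k)$-ample complex.
\item[(b)] There is an $r$-ample complex which ceases to be $(r-k)$-ample after the removal of at most $Ck(2e)^kM'(k)\,D$ suitable vertices, where $C$ is an absolute constant.
\end{enumerate}
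\end{theorem}

\begin{proof}
(a) Let $Y$ be obtained from an $r$-ample complex $X$ by removing $\mathcal F$. Let $U\subseteq V(Y)$ with $0\le|U|\le r-k$, let $A\subseteq Y_U$, and let $K$ be the set of witnesses for $(U,A)$ in $X$. A vertex $v\in K$ remains a witness in $Y$ unless $\sigma v\in\mathcal F$ for some $\sigma\in A$. So each member of $\mathcal F$ spoils at most one witness, and it suffices to bound $|K|$ from below.

If $U'\subseteq K$ has at most $k$ vertices and $A'\subseteq X_{U'}$, then a witness for $(U\cup U',A\cup A')$ lies in $K$. Hence $X_K$ is $k$-ample and $|K|\ge N(k)$.

For the other bound we use a separation argument in the style of Kleitman and Spencer \cite{KS}. Take a simplex $\Delta$ of $X_K$ with $k-2$ vertices. For each subcomplex $Z$ of $\Delta$, let $K_Z$ be the set of witnesses for $(U\cup\Delta,A\cup Z)$. These are $M'(k-2)$ disjoint subsets of $K$. For any two vertices $x\ne y$ outside $U\cup\Delta$, ampleness gives a vertex of $K_Z$ adjacent to $x$ and not to $y$. So all vertices outside $U\cup\Delta$ have different neighbourhoods in $K_Z$. There are at least $M'(r)\ge2^D$ such vertices, and therefore $|K_Z|\ge D$.

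(b) We use a random form of the scheme of \cite{DT}. Let $c$ be a large absolute constant, and let $V=U_0\sqcup K\sqcup W$, where $|U_0|=r-k$ and
$$|K|=\lceil ck(2e)^kM'(k)D\rceil,\qquad|W|=\lceil cr^2(2e)^rM'(r)D\rceil.$$
Take a uniformly random tournament on $K\cup W$, and let all its vertices beat all of $U_0$. All choices below are uniform and independent. For $v\in K$ choose a map $h_v:V-U_0\to[k]$ and a complex $A_v\subseteq\Delta_k$, and put
$$L_v=\{\sigma\subseteq V-U_0:h_v(\sigma)\in A_v\}.$$
For $v\in W$ choose $h_v:V\to[r]$, a complex $A_v\subseteq\Delta_r$ and a vertex $u_v\in U_0$, and put
$$L_v=\{\sigma\subseteq V:h_v(\sigma)\in A_v\}\cup\{\{u_v\}\}.$$
Let $X$ consist of the sets $\tau$ such that, for every $v\in\tau-U_0$, the vertices of $\tau$ beaten by $v$ form a member of $L_v$. This is a complex on $V$. Every $v\in W$ is adjacent to $u_v$. So once $K$ is removed, no vertex outside $U_0$ is nonadjacent to all of $U_0$, and the complex is not $(r-k)$-ample.

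It remains to show that $X$ is $r$-ample with positive probability. Let $U$ be an $r$-set and $A$ any complex on $U$. Say that $v$ \emph{serves} $(U,A)$ if it beats all of $U$ and $(L_v)_U=A$. In that case $v$ is a witness whenever $A\subseteq X_U$. These events are independent for different $v\notin U$.

Suppose that $U\supseteq U_0$ and that $A$ has no vertex in $U_0$. Then each $v\in K-U$ serves $(U,A)$ with probability at least $(2e)^{-k}/M'(k)$. There are at most $|V|^{k+1}$ such pairs. For any other pair, some vertex of $U_0$ lies outside $U$ or is a vertex of $A$. So each $v\in W-U$ serves it with probability at least $(2e)^{-r}/(rM'(r))$. There are at most $|V|^{r+1}$ pairs in all. Hence the probability that some pair is not served is at most
$$|V|^{k+1}e^{-ckD/2}+|V|^{r+1}e^{-crD/2}.$$
By (\ref{dede}) we have $\ln|V|\le\ln c+O(D)$, so this is less than $1$ when $c$ is large.
\end{proof}

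\appendix
\section{Proof of Lemma \ref{code}}\label{app}

We follow the usual random coding argument for list decoding. A record is determined by the word $d_1$, by the last index $a$ at which each of its entries survives, and by the lengths of the words $w_a$. So for large $r$ the number of records is at most
$$(r^4+1)^m\,m^m\,(m+1)^m\le r^{6m}.$$
Note also that the words of one record involve at most $m$ tags altogether.

Choose the values of $\varphi$ independently and uniformly. It is enough to consider sets $S$ of exactly $r^2$ symbols. Suppose that such a set reveals more than $r^3$ tags. Since $r^3\ge r^2m$, we can choose $r^2$ revealed tags one after another, each with a record and roles that reveal it, so that each tag occurs in no word of the records chosen before it. Every word of a chosen record contains its own tag, and so differs from all words of the earlier records. Within one record the roles are distinct. Thus we obtain $mr^2$ distinct pairs $(i,w)$, all mapped into $S$.

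For fixed $S$, records and roles, this has probability $r^{-8mr^2}$. There are at most $r^{10r^2}$ sets $S$, and at most $(r^{6m}(r+1)^m)^{r^2}$ choices of records and roles. So $\varphi$ fails with probability at most
$$\left(r^{10}\Big(\frac{r+1}{r^2}\Big)^{m}\right)^{r^2},$$
which is less than $1$ for large $r$. \qed

\end{document}
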